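\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremDI}{Theorem (Donati--Iftimie)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title{A barrier proof of long time confinement of vorticity\\ around a stationary point vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donati and Iftimie proved that a vortex of radius $\eps$, placed at a suitable stationary point of a bounded planar domain, stays within distance $\eps^\beta$ of that point for a time $\eps^{-\alpha}$, whenever $\beta<1/2$ and $\alpha<\min(\beta,2-4\beta)$. We give a short, self-contained proof. It uses one monotone functional, whose weight blows up on a slowly expanding circle, and needs neither high-order moments nor tail estimates. The proof also reaches the endpoint exponent, with constants independent of the $L^\infty$ norm of the vorticity.
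\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2\simeq\mathbb C$ be a bounded, simply connected domain with $C^{1,1}$ boundary. We write $D(x,r)$ for an open disk, $D=D(0,1)$, and $x^\perp=(-x_2,x_1)$. The Green function of $\Omega$ is $G(x,y)=\frac1{2\pi}\log|x-y|+\gamma(x,y)$, with $\gamma$ smooth on $\Omega\times\Omega$. The Euler equation for the vorticity $\omega$ is
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega+F,
\end{equation}
where
\[
K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad F(x,t)=\int\nabla_x^\perp\gamma(x,y)\,\omega(y,t)\dd y .
\]
Fix $x_0\in\Omega$ and consider initial data such that
\begin{equation}\label{data}
0\le\omega_0\in L^\infty(\Omega),\qquad \int\omega_0=1,\qquad \supp\omega_0\subset D(x_0,\eps)\Subset\Omega .
\end{equation}
Any other single-signed vorticity of fixed nonzero mass reduces to this case by rescaling time and, if necessary, reflecting the domain.

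About \eqref{euler} we use only the classical Yudovich theory \cite{Y,MPbook}. There is a unique global solution with bounded vorticity. The fields $u$ and $K*\omega$ are continuous in $(x,t)$. The flow $X_t$ of $u$ is jointly continuous and consists of area-preserving homeomorphisms of $\Omega$, and $\omega(t)=\omega_0\circ X_t^{-1}$. In particular, trajectories are $C^1$ and $\supp\omega(t)=X_t(\supp\omega_0)$.

Define the exit time
\[
\tau(\delta)=\sup\{t\ge0:\ \supp\omega(s)\subset D(x_0,\delta)\text{ for all }s\in[0,t]\}.
\]
Let $T:\Omega\to D$ be a biholomorphism with $T(x_0)=0$. A point vortex at $x_0$ is stationary exactly when $T''(x_0)=0$. The hypothesis of \cite{DI} is
\begin{equation}\label{hyp}
T''(x_0)=T'''(x_0)=0 .
\end{equation}

\begin{theoremDI}
Assume \eqref{hyp}. Fix $\nu$, $\beta<1/2$ and $\alpha<\min(\beta,2-4\beta)$. If $\eps$ is small enough, $\omega_0$ satisfies \eqref{data}, and $\omega_0\le\eps^{-\nu}$, then $\tau(\eps^\beta)>\eps^{-\alpha}$.
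\end{theoremDI}

\subsection*{Previous work}

The theorem above is \cite[Theorem 1.3]{DI}. It extends a result of Butt\`a and Marchioro \cite{BM} for the center of a disk. The proof in \cite{DI} is the only one we know under these hypotheses. It has five stages:
\begin{enumerate}\itemsep0pt
\item a Lipschitz bound for $F$, obtained by factoring a holomorphic function of three variables and computing a fifth derivative;
\item Gronwall estimates for the moment of inertia and the center of vorticity;
\item a bound on the mass far from the center, through moments of order comparable to $\log t$, using an estimate quoted from Iftimie, Sideris and Gamblin \cite{ISG};
\item a bound on the radial velocity in terms of that mass and $\|\omega_0\|_\infty$, using an estimate quoted from \cite{BM};
\item a comparison with a nonlinear differential equation.
\end{enumerate}

Later results reach longer times for nearly radial vortices with $\|\omega_0\|_\infty\lesssim\eps^{-2}$. For such data Meyer \cite{Meyer} confines the support for times up to order $\eps^{-1}|\log\eps|^{-1/2}$, and Cao and Wang \cite{CW} confine most of the mass, though not the support, for all time. Neither result covers the general data above.

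In the whole plane, Cao, Fan and Wang \cite{CFW} recently improved the bound $O((t\log t)^{1/4})$ of \cite{ISG} on the radius of the support to $O(t^{1/4})$, for nonnegative compactly supported $L^1$ data. They prove a convolution inequality for the moments of all orders and apply a comparison argument to truncated generating series. They use the conservation of the center and of the moment of inertia, both of which fail in a general domain.

\subsection*{What is new}

We give a short proof of the following stronger statement.

\begin{theorem}\label{main}
Assume \eqref{hyp}. There are $c,\delta_0>0$, depending only on $\Omega$ and $x_0$, such that if $16\eps\le\delta\le\delta_0$ and $\omega_0$ satisfies \eqref{data}, then
\[
\tau(\delta)\ge c\,\min\Big(\frac1\delta,\ \frac{\delta^4}{\eps^2}\Big).
\]
\end{theorem}

For $0<\beta<1/2$ and small $\eps$, the choice $\delta=\eps^\beta$ gives
\[
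\tau(\eps^\beta)\ge c\,\eps^{-\min(\beta,\,2-4\beta)} .
\]
This implies the Donati--Iftimie theorem, reaches the endpoint exponent, and does not require $\omega_0\le\eps^{-\nu}$. (If $\beta\le0$, then $\alpha<0$, and $\tau(\eps^\beta)\ge\tau(\eps^{1/4})>1>\eps^{-\alpha}$ for small $\eps$.)

We surround the vortex by a slowly expanding circle and integrate the vorticity against a weight that blows up like the inverse distance to that circle. A single elementary estimate (Lemma~\ref{key}) shows that this integral controls both its own growth and the radial velocity on the circle. The expansion dominates both, so the integral decreases and no particle reaches the circle (Proposition~\ref{barrier}). This replaces stages 3--5 and the estimate of the moment of inertia. The Lipschitz bound and the motion of the center are then read off from one Taylor expansion.

Several ingredients are borrowed. Treating $F$ as an external Lipschitz field follows \cite{MP,BM}. The antisymmetry of the kernel, the cancellation of the first moment and the use of an expanding circle appear in \cite{ISG}. That \eqref{hyp} makes the Lipschitz constant small and the motion of the center nearly circular is the observation of \cite{DI}. Our weight is comparable to the generating series $\sum_{n\ge1}|x|^{2n}$, which relates it to \cite{CFW}, and a potential with a pole at a moving barrier is familiar from work of Batson, Spielman and Srivastava on matrices \cite{BSS}. The new point is the particular weight, for which the estimate closes in one step. No estimate from these papers is used below.

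\section{One inequality for the Biot--Savart kernel}

On the unit disk $D$ define
\[
h(x)=\frac1{1-|x|^2},\qquad p=h-1=|x|^2h,\qquad g=1+p^2 .
\]
Since $h=1+p$ with $p\ge0$, we have $h^2/2\le g\le h^2$.

\begin{lemma}\label{key}
Let $\mu$ be a probability measure with bounded density, compact support in $D$, and $\int y\dd\mu(y)=0$. Put $v=K*\mu$, $P=\int p\dd\mu$ and $Q=\int g(x)|x|^2\dd\mu(x)$. Then
\[
\textup{(a)}\quad |x\cdot v(x)|\le \frac P\pi\ \text{ if }|x|=1,
\qquad\qquad
\textup{(b)}\quad \Big|\int g(x)\,x\cdot v(x)\dd\mu(x)\Big|\le PQ .
\]
\end{lemma}

\begin{proof}
We have
\[
2\pi\,x\cdot v(x)=\int q(x,y)\dd\mu(y),\qquad q(x,y)=\frac{x^\perp\cdot y}{|x-y|^2}=-q(y,x).
\]
All the integrals below converge absolutely, because $|q(x,y)|\le|y|/|x-y|$.

With $d=x-y$, we have $|x|^2-|y|^2=|d|^2+2\,d\cdot y$ and $x^\perp\cdot y=d^\perp\cdot y$. Hence
\[
(|x|^2-|y|^2)\,q(x,y)=x^\perp\cdot y+E(x,y),\qquad
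|E(x,y)|=\frac{2\,|d\cdot y|\,|d^\perp\cdot y|}{|d|^2}\le|y|^2 .
\]
Multiply by $h(y)=1+p(y)$ and integrate. Since $\mu$ has mean zero,
\[
V(x):=\int h(y)\,(|x|^2-|y|^2)\,q(x,y)\dd\mu(y)
=\int\big[p(y)\,x^\perp\cdot y+h(y)E(x,y)\big]\dd\mu(y).
\]
For $|x|\le1$, each term in the bracket has modulus at most $p(y)$. Therefore
\begin{equation}\label{V}
|V(x)|\le2P\qquad\text{for }|x|\le1 .
\end{equation}

If $|x|=1$, then $h(y)(|x|^2-|y|^2)=1$, so $V(x)=2\pi\,x\cdot v(x)$. This proves (a).

For (b), the symmetric function $1+p(x)p(y)$ has integral zero against $q(x,y)\dd\mu(x)\dd\mu(y)$. Subtracting it from $g(x)$ leaves
\[
p(x)\big(p(x)-p(y)\big)=p(x)\,h(x)\,h(y)\,(|x|^2-|y|^2).
\]
Thus
\[
2\pi\int g(x)\,x\cdot v(x)\dd\mu(x)=\iint g(x)\,q(x,y)\dd\mu(x)\dd\mu(y)=\int p\,h\,V\dd\mu .
\]
By \eqref{V} and $ph=|x|^2h^2\le2g|x|^2$, the right side has modulus at most $4PQ\le2\pi PQ$.
\end{proof}

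\section{The barrier}

Let $B(t)=\int x\,\omega(x,t)\dd x=\int X_t(a)\,\omega_0(a)\dd a$ be the center of vorticity. Since $K$ is odd, $\int(K*\omega)\,\omega=0$, and so
\begin{equation}\label{B}
B'(t)=\int F(x,t)\,\omega(x,t)\dd x .
\end{equation}

\begin{proposition}\label{barrier}
Let $\omega_0$ satisfy \eqref{data}. Suppose that $F(\cdot,t)$ is $L$-Lipschitz on $\supp\omega(t)$ for $0\le t\le t_0$. Let $\rho\ge4\eps$ and $\lambda=2L+12\eps^2/\rho^4$. Then
\[
\supp\omega(t)\subset D\big(B(t),\rho e^{\lambda t}\big)\qquad\text{for }0\le t\le t_0 .
\]
\end{proposition}

\begin{proof}
Put $r(t)=\rho e^{\lambda t}$ and $\eta=6\eps^2/\rho^2$, so that $r\ge\rho$ and $\lambda=2L+2\eta/\rho^2$.

\smallskip\noindent\emph{Step 1: rescaling.} For $a\in\supp\omega_0$, let
\[
Z_t(a)=\frac{X_t(a)-B(t)}{r(t)} .
\]
We must show that $|Z_t(a)|<1$. Let $\mu_t$ be the image of $\omega_0(a)\dd a$ under $Z_t$. It is a probability measure with bounded density and mean zero. Put $v_t=K*\mu_t$. By the homogeneity of $K$, we have $v_t(x)=r\,(K*\omega)(B+rx,t)$, which is continuous in $t$. By \eqref{euler} and \eqref{B},
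\[
\partial_tZ_t=U_t(Z_t),\qquad
U_t(x)=\frac{v_t(x)}{r^2}+\frac1r\int\big[F(B+rx,t)-F(B+ry,t)\big]\dd\mu_t(y)-\lambda x .
\]
Hence, at every point $x=Z_t(a)$ with $t\le t_0$,
\begin{equation}\label{radial}
x\cdot U_t(x)\le\frac{x\cdot v_t(x)}{r^2}+L|x|\int(|x|+|y|)\dd\mu_t(y)-\lambda|x|^2 .
\end{equation}
Initially $|Z_0|\le2\eps/\rho\le1/2$. If the proposition is false, there is therefore a first time $t_*\in(0,t_0]$ at which $\max_a|Z_{t_*}(a)|=1$.

\smallskip\noindent\emph{Step 2: the functional.} Let $W$ be the radial function on $D$ with $W(0)=0$ and $\nabla W(x)=2g(x)\,x$. Since $p(0)=0$, $\nabla p=2h^2x$ and $h^2/2\le g\le h^2$, we have $p/2\le W\le p$. For $t<t_*$, set
\[
\Phi(t)=\int W\dd\mu_t=\int W(Z_t(a))\,\omega_0(a)\dd a ,
\]
and let $P(t)$, $Q(t)$ be the quantities of Lemma~\ref{key} for $\mu_t$. On compact subintervals of $[0,t_*)$ the particles stay in a compact subset of $D$, so $\Phi$ is $C^1$ and $Q$ is continuous. Moreover,
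\[
P(t)\le2\Phi(t),\qquad \Phi(0)\le P(0)\le\frac43\Big(\frac{2\eps}\rho\Big)^2<\eta .
\]

The function $g(x)|x|$ increases with $|x|$, so $(g(x)|x|-g(y)|y|)(|x|-|y|)\ge0$. Integrating this inequality gives $\iint g(x)|x||y|\dd\mu_t(x)\dd\mu_t(y)\le Q$. Now multiply \eqref{radial} by $2g(x)$, integrate, and use Lemma~\ref{key}(b):
\[
\Phi'=2\int g(x)\,x\cdot U_t(x)\dd\mu_t(x)
\le2Q\Big(\frac P{\rho^2}+2L-\lambda\Big)
\le\frac{4Q}{\rho^2}\,(\Phi-\eta).
\]
Thus $(\Phi-\eta)\exp\big(-4\rho^{-2}\int_0^tQ\big)$ is nonincreasing, and it is negative at $t=0$. It follows that $\Phi<\eta$ on $[0,t_*)$. In particular $\Phi$ is nonincreasing and $P<2\eta$ there.

\smallskip\noindent\emph{Step 3: no particle reaches the circle.} Choose $a$ such that $x=Z_{t_*}(a)$ has $|x|=1$. Lemma~\ref{key}(a) gives $|x\cdot v_t(x)|\le2\eta/\pi$ for $t<t_*$, and by continuity also for $t=t_*$. By \eqref{radial},
\[
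\frac12\,\frac{\mathrm d}{\mathrm dt}|Z_t(a)|^2\Big|_{t=t_*}=x\cdot U_{t_*}(x)\le\frac{2\eta}{\pi\rho^2}+2L-\lambda<0 .
\]
So $|Z_t(a)|>1$ just before $t_*$, which contradicts the definition of $t_*$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Translate so that $x_0=0$. By \eqref{hyp}, $T(z)=bz+\sum_{n\ge4}b_nz^n$ near $0$, with $b\ne0$. The conformal invariance of the Green function gives
\[
2\pi\gamma(x,y)=\log\Big|\frac{T(x)-T(y)}{x-y}\Big|-\log\big|1-T(x)\overline{T(y)}\big| .
\]
Write $O_3$ for $O(|x|^3+|y|^3)$. The difference quotient is $b+\sum_{n\ge4}b_n(x^{n-1}+\dots+y^{n-1})=b+O_3$, and $T(x)\overline{T(y)}=|b|^2x\bar y+O_3$. Since $-\log|1-w|=\operatorname{Re}w+O(|w|^2)$, we obtain
\[
\gamma(x,y)=\gamma(0,0)+\kappa\,x\cdot y+O_3,\qquad \kappa=\frac{|b|^2}{2\pi}.
\]
The remainder is smooth, so its derivatives of order at most two vanish at $(0,0)$. By Taylor's theorem there are $A,\delta_0>0$, depending only on $\Omega$ and $x_0$, such that $D(0,\delta_0)\Subset\Omega$ and
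\begin{equation}\label{taylor}
\|\nabla_x^2\gamma(x,y)\|\le A\delta,\qquad|\nabla_x\gamma(x,y)-\kappa y|\le A\delta^2
\qquad\text{whenever }|x|,|y|\le\delta\le\delta_0 .
\end{equation}

Let $16\eps\le\delta\le\delta_0$. We may assume that $\tau=\tau(\delta)$ is finite. By continuity of the flow, $\supp\omega(t)\subset\overline{D(0,\delta)}$ for $t\le\tau$, and $\supp\omega(\tau)$ contains a point of modulus $\delta$.

For $t\le\tau$, the first bound in \eqref{taylor} shows that $F(\cdot,t)$ is $A\delta$-Lipschitz on $\overline{D(0,\delta)}$. The second bound and \eqref{B} give $|B'-\kappa B^\perp|\le A\delta^2$. In complex notation $B^\perp=iB$, so $|(e^{-i\kappa t}B)'|\le A\delta^2$, and
\[
|B(\tau)|\le\eps+A\delta^2\tau .
\]

Apply Proposition~\ref{barrier} with $t_0=\tau$, $L=A\delta$ and $\rho=\delta/4$, so that $\lambda=2A\delta+3072\,\eps^2/\delta^4$. It gives $\delta\le|B(\tau)|+\frac\delta4e^{\lambda\tau}$. Dividing by $\delta$, and using $\eps\le\delta/16$ and $A\delta\le\lambda/2$, we find
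\[
1\le\frac1{16}+\frac{\lambda\tau}2+\frac{e^{\lambda\tau}}4 .
\]
If $\lambda\tau\le1/2$, the right side is less than $\frac1{16}+\frac14+\frac12<1$. Therefore
\[
\tau>\frac1{2\lambda}\ge\frac1{4A+6144}\,\min\Big(\frac1\delta,\ \frac{\delta^4}{\eps^2}\Big),
\]
which proves Theorem~\ref{main}. \qed

\begin{remark}
The proof of Proposition~\ref{barrier} applies unchanged in the whole plane, where $F=0$ and $B$ is constant. Given $t$, the choice $\rho^4=256\eps^4+12\eps^2t$ makes $\lambda t\le1$. So $\supp\omega(t)$ lies within distance $e\,(256\eps^4+12\eps^2t)^{1/4}$ of $B$. For bounded vorticity, this recovers the $O(t^{1/4})$ bound of \cite{CFW}, with a worse constant.
\end{remark}

\end{document}
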